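\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bL}{\bar{L}}
\newcommand{\Sym}{\mathop{\rm Sym}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Minimax estimation for the KPZ equation based on arbitrarily sampled data:\\
the information is the length of a minimal spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
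{\bf Abstract.}
We study estimation of the coefficient $\lambda$ of the nonlinear term of the stationary Kardar--Parisi--Zhang equation when one solution is observed on an arbitrary finite set $S$ of points in time and space. Let $L(S)$ be the length of a minimal spanning tree of $S$ in the parabolic metric. For known diffusivity and volatility, we prove that the minimax mean squared error is of order $1/(1+L(S))$, with constants independent of $S$ and no logarithmic factor. A weighted cubic variation attains this order. It also gives a rate-optimal test of linearity which needs neither the diffusivity nor the volatility. For infinite $S$ we obtain a necessary and sufficient condition, of travelling salesman type, for $\lambda$ to be determined by the data. Examples include grids, asynchronous and moving sensors, and random designs.

\section{Introduction}

Our model is the parabolic stochastic partial differential equation (SPDE) of Kardar, Parisi and Zhang (1986) on the circle $\T=\R/\mathbb{Z}$,
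\begin{equation}
dX_t(y)=\left(\nu\frac{\partial^2X_t(y)}{\partial y^2}
+\lambda\Big(\frac{\partial X_t(y)}{\partial y}\Big)^2\right)dt+\sigma\,dW_t(y),
\qquad (t,y)\in[0,1]\times\T. \label{kpz}
\end{equation}
Here $W$ is a cylindrical Brownian motion on $L^2(\T)$. The initial value is $\sqrt\chi$ times an independent standard Brownian bridge, where $\chi=\sigma^2/(2\nu)$, so that the increments of $X$ are stationary. For $\lambda\ne0$ the equation is singular and is understood in the Cole--Hopf sense: with $\mu=\lambda/\nu$, the field $Z=e^{\mu X}$ solves the It\^o equation $dZ=\nu\partial_y^2Z\,dt+\mu\sigma Z\,dW$. We fix $R>1$ and assume $\nu,\sigma\in[1/R,R]$ and $|\lambda|\le R$. The data are
\[
{\bf X}_S=\{X(z)\}_{z\in S},\qquad X(z)=X_{t_z}(y_z),\quad z=(t_z,y_z),
\]
where the design $S$ is any nonempty subset of $[0,1]\times\T$. Their law is denoted by $\PP^S_\lambda$.

Inference for parabolic SPDEs from sampled data has mainly been developed for linear equations observed on grids; see Bibinger and Trabs (2020) and Chong (2020). Kaino and Uchida (2019), our starting point, estimated all coefficients of a linear equation under conditions linking the numbers of observations in time and space. Hildebrandt and Trabs (2021) showed that the optimal rate depends on the shape of the grid and not only on its size. For nonlinear equations see Hildebrandt and Trabs (2023), Cialenco et al.\ (2024) and Chony Acosta et al.\ (2026). Physicists have proposed methods for reconstructing the coefficients of (\ref{kpz}), see Lam and Sander (1993) and Giacometti and Rossi (2000). The temporal increments of the solution are Gaussian to leading order (Das, 2024), and their short-time skewness was computed by Krajenbrink and Le Doussal (2017). For diffusion processes, irregular sampling has been understood since Genon-Catalot and Jacod (1993). We know of no published result that determines the optimal rate in a nonlinear SPDE for every design.

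In this paper we obtain such a result for $\lambda$. Put $\|(t,y)\|=\max(|t|^{1/2},|y|)$, where $|y|$ is the distance to $0$ in $\T$. For finite $S$ let
\[
L(S)=\min\Big\{\sum_{\{z,z'\}\in\mathcal T}\|z-z'\|\ :\ \mathcal T\mbox{ is a tree with vertex set }S\Big\}.
\]
We prove that, for given $\nu$ and $\sigma$,
\begin{equation}
\frac{c}{1+L(S)}\ \le\ \inf_{\tilde\lambda}\sup_{|\lambda|\le R}
E_\lambda\big[(\tilde\lambda({\bf X}_S)-\lambda)^2\big]\ \le\ \frac{C}{1+L(S)}, \label{main}
\end{equation}
where $c,C>0$ depend only on $R$. Nothing is assumed about $S$: it may be clustered at many scales, asynchronous or fractal.

A length appears for the following reason. An increment over a time $\ell^2$ has skewness of order $\lambda\ell^{1/2}$, so it carries information of order $\ell$. Purely spatial increments at one time carry none, because their law does not depend on $\lambda$. One should therefore add the sizes of those parabolic boxes in which $S$ is not concentrated at a single time. In the spirit of the travelling salesman theorem of Jones (1990), this sum is comparable to $L(S)$, up to an additive constant.

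The lower bound is the harder half. A Girsanov argument pays $\ell$ for every box of size $\ell$ which meets $S$, and this diverges even for one complete spatial profile. Mattingly et al.\ (2022) likewise found (\ref{kpz}) to be just beyond their Girsanov method; see also Hairer et al.\ (2024). We use instead a second order comparison of Gaussian measures (Lemma~\ref{lem:second}), and a reflection in time which cancels the contribution of flat boxes (Lemma~\ref{lem:trace}). The former combines Malliavin integration by parts, as used for scores by Gobet (2001), with the contraction norms of Nualart and Peccati (2005).

The paper is arranged as follows. Section 2 treats finite designs: it gives the estimator, its risk and the matching lower bound. Section 3 characterizes the infinite designs which determine $\lambda$. Section 4 contains examples and Section 5 the proofs. The geometric estimates on spanning trees are in the Appendix.

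\section{The case that $S$ is finite}

In this section $S$ is finite, $\bL=1+L(S)$ and $\ell_k=2^{-k}$ for $k\ge0$. A set is {\it $\ell$-separated} if its points are at mutual distance larger than $\ell$.

\subsection{Estimation of $\lambda$}

Two distinct points $z,z'$ of $S$ form a {\it time-like pair} if $|y_z-y_{z'}|\le|t_z-t_{z'}|^{1/2}$. The pair has {\it level} $k$ if $\ell_{k+1}<\|z-z'\|\le\ell_k$. Among the points which belong to a time-like pair of level $k$, choose a maximal $\ell_k$-separated set $\cZ_k$.

The construction uses a large integer $a$ and a much larger constant $L_0$. If $\bL<L_0$, set $V_S=\hat\lambda=0$. Otherwise let $\cA$ be the set of all $\alpha=(k,z)$ such that
\begin{itemize}
\item $z\in\cZ_k$ and $\ell_k\le a\bL^{-1/2}$;
\item the ball of radius $a^4\ell_k$ around $z$ contains an $\ell_k$-separated set of $a^3+1$ points of $S$.
\end{itemize}
Write $\ell_\alpha=\ell_k$. The ball is small, so $y$ may be treated as a real coordinate on it. Let $z_3$ and $z_4$ be a leftmost and a rightmost of the $a^3+1$ points, write $z_i=(t_i,y_i)$, and put $w=y_4-y_3$. If $w\le a^3\ell_k$, let $z_1,z_2$ be two of these points with the smallest spatial gap. If $w>a^3\ell_k$, let $z_1,z_2$ be a time-like pair of level $k$ containing $z$. In both cases $z_1,z_2$ is a time-like pair, which we label so that $t_1<t_2$, and
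\begin{equation}
\|z_2-z_1\|>\ell_k/2,\qquad |y_2-y_1|\le a^{-3}w. \label{pair}
\end{equation}
With $0/0=0$, define the contrast
\[
\Delta_\alpha F=F(z_2)-F(z_1)-\frac{y_2-y_1}{w}\big(F(z_4)-F(z_3)\big),
\]
which annihilates the functions $1$ and $y$.

Let $p(t,y)=p_t(y)$ be the heat kernel of $\nu\partial_y^2$ on $\T$, with $p_t=0$ for $t\le0$. Set
\[
b(t,y)=\int_0^y(1-p_{|t|}(x))\,dx\quad(t\neq0),\qquad
p_\alpha(\zeta)=\Delta_\alpha\,p(\cdot-\zeta),\qquad
b_\alpha(\zeta)=\Delta_\alpha\,b(\zeta-\cdot).
\]
The weighted cubic variation and the estimator are
\[
V_S=\sum_{\alpha\in\cA}\frac{(\Delta_\alpha X)^3}{\ell_\alpha},\qquad
\hat\lambda=V_S\Big/\sum_{\alpha\in\cA}\frac{\kappa_\alpha}{\ell_\alpha},\qquad
\mbox{where}\quad\kappa_\alpha=6\chi^2\int_{[0,1]\times\T}p_\alpha b_\alpha^2 .
\]
For a plain increment over a short time $t$ at one site, the last expression is approximately $(2-6/\pi)\chi^2t$, in agreement with Krajenbrink and Le Doussal (2017).

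\begin{theorem}\label{thm1}
There are constants $a$, $L_0$ and $C$, depending only on $R$, such that for every finite $S$,
\[
E_\lambda[(\hat\lambda-\lambda)^2]\le\frac{C}{1+L(S)} .
\]
\end{theorem}

\subsection{Optimality of the estimator}

\begin{theorem}\label{thm2}
There is a constant $C$, depending only on $R$, such that for every finite $S$ the total variation distance satisfies
\[
\TV(\PP^S_\lambda,\PP^S_0)\le C|\lambda|\sqrt{1+L(S)} .
\]
\end{theorem}

\begin{corollary}\label{cor1}
The minimax relation (\ref{main}) holds for every finite $S$.
\end{corollary}

\begin{corollary}\label{cor2}
Consider testing $\lambda=0$. For every $\varepsilon>0$ there are $c,C,C'>0$, depending only on $\varepsilon$ and $R$, with the following properties. The test which rejects when $|V_S|>C'\bL^{1/2}$ has level at most $\varepsilon$, and power at least $1-\varepsilon$ when $|\lambda|\ge C\bL^{-1/2}$. If $|\lambda|\le c\bL^{-1/2}$, the two error probabilities of any test add up to at least $1-\varepsilon$.
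\end{corollary}

The statistic $V_S$ does not involve $\nu$ or $\sigma$, so Corollary~\ref{cor2} applies when they are unknown. The denominator of $\hat\lambda$ does involve them. They cannot be estimated from every design, even for the linear equation; see Hildebrandt and Trabs (2021). The lower bound in (\ref{main}) comes from a neighbourhood of $\lambda=0$. We do not prove a local lower bound at other values of $\lambda$, and we do not optimize the constants.

\section{The case that $S$ is infinite}

For arbitrary $S$, the law $\PP^S_\lambda$ is defined on the product $\sigma$-field of $\R^S$. Put
\[
L^*(S)=\sup\{L(F):F\subset S\mbox{ finite}\}.
\]
Thus $L^*(S)<\infty$ means that all finite subsets of $S$ admit travelling salesman tours of bounded parabolic length.

\begin{theorem}\label{thm3}
Fix $\nu$ and $\sigma$. The following are equivalent.
\begin{itemize}
\item[(i)] $L^*(S)=\infty$.
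\item[(ii)] There is a measurable function of ${\bf X}_S$ which equals $\lambda$ almost surely under $\PP^S_\lambda$, for every $\lambda\in[-R,R]$.
\item[(iii)] $\PP_\lambda^S$ and $\PP^S_0$ are mutually singular for every $\lambda\in[-R,R]\setminus\{0\}$.
\end{itemize}
\end{theorem}

\section{Examples}

Walking around a spanning tree shows that $L(F)\le2L(S)$ for $F\subset S$. In particular,
\begin{equation}
\mbox{an $\ell$-separated subset of $S$ has at most $1+2L(S)/\ell$ points.} \label{pack}
\end{equation}
Below, ``rate'' means the order $\bL^{-1/2}$ of the minimax root mean squared error.

\subsection{The case that $S$ is finite}

{\it Grids.} For $S=\{(i/N,j/M)\}$, joining points along time or along space and using (\ref{pack}) gives $\bL\asymp\min(M\sqrt N,N)$. One fixed sensor achieves the rate $N^{-1/4}$. More than $\sqrt N$ sensors do not improve the rate, not even by a logarithm.

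{\it Asynchronous sensors.} Suppose that the sensor at $j/M$ is read at its own times, which include $0$ and $1$ and have gaps $\delta_{ij}\le M^{-2}$. The greedy algorithm for minimal spanning trees gives $L(S)=\sum_{i,j}\sqrt{\delta_{ij}}+1-1/M$.

{\it Optimal and random designs.} Divide $[0,1]\times\T$ into about $n$ boxes of parabolic size $n^{-1/3}$. This shows that $L(S)\le Cn^{2/3}$ for any $n$ points, so no design has a better rate than $n^{-1/3}$. A sample of $n$ independent uniform points occupies a fixed fraction of the boxes with probability tending to one. By (\ref{pack}), it attains this rate.

{\it A scanning sensor.} Let $S=\{(i/n,vi/n)\}_{i\le n}$ with speed $0\le v\le n^{2/3}$. Consecutive points are at distance of order $\max(n^{-1/2},v/n)$, and no two points are closer by more than a constant factor. Hence $\bL\asymp\max(\sqrt n,v)$. A single sensor with speed $n^{2/3}$ is rate-optimal among all designs of $n$ points.

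\subsection{The case that $S$ is infinite}

Complete spatial profiles at the times in a set $E$ determine $\lambda$ if and only if $E$ is infinite. A straight segment determines $\lambda$ if and only if time is not constant on it. One fixed sensor, read at the times in a compact set $E$, determines $\lambda$ if and only if $E$ has positive measure or the gaps $I$ of $E$ satisfy $\sum_I|I|^{1/2}=\infty$. For instance, the readings at the times $1/j$, $j\ge1$, determine $\lambda$, while those at the times $1/j^2$ do not.

\section{Proofs}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $S$ or on the scale. For random variables, $\|\cdot\|_r$ is the $L^r$ norm, and $O(\cdot)$ denotes a bound in every $L^r$, $r<\infty$. Dividing $X$ by $\sqrt\chi$, we assume $\chi=1$. Only differences of values of $X$ will be used, so by stationarity we may start the process at time $-1$ from a Brownian bridge minus its spatial mean. Let $(\cF_t)$ be the filtration generated by the initial value and the noise, $\cL=\partial_t-\nu\partial_y^2$, and $P_t$ the heat semigroup. The kernels $p$ and $b$ extend smoothly to $(\R\times\T)\setminus\{0\}$, and on bounded sets
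\begin{equation}
|\partial_t^i\partial_y^jp(z)|\lesssim\|z\|^{-1-2i-j},\qquad
|\partial_t^i\partial_y^jb(z)|\lesssim\|z\|^{-2i-j}. \label{kern}
\end{equation}
A ball of radius $\ell\le1$ has volume of order $\ell^3$.

\subsection{Preliminaries}

We use two known facts.

\medskip\noindent
{\bf (K1)} The equation for $Z$ has a unique continuous solution for each positive continuous initial value. It is strictly positive and increasing in the initial value. The solution $Z^1$ started from $1$ satisfies $E[Z^1_t(y)^r]<\infty$ for all $r\in\R$. See Mueller (1991), Hu and L\^e (2022), and Gu and Komorowski (2021) for the circle.

\medskip
These moments are bounded uniformly over our parameters and over bounded times. Indeed, rescale time so that $\nu=1$. Decreasing the elapsed time or the noise strength then amounts to taking a conditional expectation, and Jensen's inequality applies for $r\notin(0,1)$.

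Write the white noise on $\T$ with zero spatial mean as $\sum_jg_je_j$, where the $g_j$ are independent standard normal variables and the $e_j$ are the nonconstant real Fourier modes, with $-\nu e_j''=\varrho_je_j$. Let $\mathsf S=\sum_j\varrho_j(\partial_j^2-g_j\partial_j)$, where $\partial_j=\partial/\partial g_j$.

\medskip\noindent
{\bf (K2)} The process $u_t=\partial_yX_t$ is stationary, with this white noise as its marginal law. For every polynomial $\Phi$ in finitely many $g_j$, the integral $-2\int_s^t\mathsf S\Phi(u_\tau)d\tau$ is the sum of the increments over $[s,t]$ of a forward and of a backward martingale. Each increment has variance $2(t-s)E[\Phi(-\mathsf S)\Phi]$. See Bertini and Giacomin (1997), Funaki and Quastel (2015), Gubinelli and Jara (2013), and Gubinelli and Perkowski (2018, Theorem 2.13 and Section 3).

\medskip
For a centred function $G$ of the white noise, put $\|G\|_{-1}^2=E[G(-\mathsf S)^{-1}G]$. Then
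\begin{equation}
E\Big[\Big(\int G_s(u_s)ds\Big)^2\Big]\le2\int\|G_s\|_{-1}^2ds,\qquad
\|G\|_{-1}^2\le\sum_j\varrho_j^{-1}E[(\partial_jG)^2]. \label{kv}
\end{equation}
The first is an inequality of Kipnis--Varadhan (1986) type. For step functions $s\mapsto G_s$ with polynomial values it follows from (K2), with $\Phi=\mathsf S^{-1}G_s$, and orthogonality of martingale increments. The general case follows by density. The second holds because, on the Hermite polynomial with degrees $(n_j)\ne0$, it reads $(\sum n_j\varrho_j)^{-1}\le\sum n_j\varrho_j^{-1}$, and both sides are diagonal in this basis.

Fix a time $s$, a site $x$ and a scale $\ell\le1$. The {\it input} consists of $u_s$ and the noise after time $s$; it is Gaussian. A {\it polynomial} is an element of a bounded number of its Wiener chaoses. Call $F$ a {\it local polynomial} at $(s,x,\ell)$ if $F=\sum_{r\ge1}F_r$, where $F_r$ is a polynomial of the input over the arc $\{|y-x|\le r\ell\}$ and $\|F_r\|_2\lesssim e^{-r}$. This class is stable under products, by hypercontractivity, and under $E[\,\cdot\,|\cF_s]$. Parity refers to a change of sign of the input.

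Let $\tilde X$ solve the linear equation ($\lambda=0$) after time $s$, with $\tilde X_s=X_s$ and the same noise. Then $\tilde u=\partial_y\tilde X$ is Gaussian with covariance function
\[
c(t,y)=p_{|t|}(y)-1,\qquad |c(z)|\lesssim\|z\|^{-1}.
\]
Since $c^2$ is locally integrable, the Wick square $\wick{\tilde u^2}$ is a well defined space-time distribution.

\begin{lemma}\label{lem:exp}
Let $\Gamma\ge1$ be fixed. For $0\le t-s\le\Gamma\ell^2$ and $|y-x|\le\Gamma\ell$,
\[
X_t(y)-X_s(x)=H_1+\lambda H_2+\lambda^2H_3+O(|\lambda|^3\ell^2),
\]
where $\ell^{-n/2}H_n$ is a local polynomial at $(s,x,\ell)$ with the parity of $n$. Moreover,
\[
H_1=\tilde X_t(y)-X_s(x),\qquad H_2=\int_s^tP_{t-\tau}\big(\wick{\tilde u_\tau^2}-1\big)(y)\,d\tau .
\]
\end{lemma}

\pf{Proof}
Let $\beta=X_s-X_s(x)$ and $\mathcal IF(t)=\sigma\int_s^tP_{t-\tau}(F_\tau\,dW_\tau)$. The field $Y=e^{\mu(X-X_s(x))}$ solves $Y=Pe^{\mu\beta}+\mu\mathcal IY$, where $P$ stands for $P_{t-s}$. It lies between $e^{\pm|\mu|\sup|\be</br>ta|}$ times a copy of $Z^1$, so $Y$ and $1/Y$ are $O(1)$.

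For $j=1,2$ and $q\ge2$, let $|F|_j$ be the supremum of $e^{-j|y-x|/\ell}\|F(t,y)\|_q$ over $y\in\T$ and $0\le t-s\le\Gamma\ell^2$. The Gaussian tails of $p$ and the Burkholder inequality give
\[
|PF|_j\lesssim|F|_j,\qquad|\mathcal IF|_j\lesssim\ell^{1/2}|F|_j,\qquad|\beta^m|_j\lesssim\ell^{m/2}.
\]
Iterating the equation and expanding the exponential, we get
\[
Y=1+\sum_{n=1}^3\mu^nI_n+O(\mu^4\ell^2),\qquad I_n=\sum_{i+m=n}\mathcal I^iP\beta^m/m!=O(\ell^{n/2}).
\]
A function supported outside the arc $\{|y-x|\le r\ell\}$ satisfies $|F|_2\le e^{-r}|F|_1$. Hence restricting the $\beta^m$ and the noise to this arc changes $I_n$ by $O(e^{-r}\ell^{n/2})$, and $\ell^{-n/2}I_n$ is a local polynomial.

The third order Taylor polynomial of $\log Y$ at $1$ has error at most $C|Y-1|^4(1+1/Y)$. This gives the expansion with $H_1=I_1$, $\nu H_2=I_2-I_1^2/2$ and $\nu^2H_3=I_3-I_1I_2+I_1^3/3$. Finally, truncate the input to the frequencies $|j|\le n$. It\^o's formula and $\sigma^2=2\nu$ give $\cL H_2=\tilde u^2-(2n+1)=\wick{\tilde u^2}-1$, and $H_2=0$ at time $s$. Now let $n\to\infty$. \qed

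\begin{lemma}\label{lem:sum}
Let $F_1,\dots,F_m$ be centred local polynomials at $(s,x_i,\ell)$, where each arc of length $\ell$ contains $O(1)$ of the $x_i$. Then $\|\sum F_i\|_2^2\lesssim m$. If the $F_i$ depend on $u_s$ only, then $\|\sum F_i\|_{-1}^2\lesssim m^2\ell$. If they are also even, then $\|\sum F_i\|_{-1}^2\lesssim(m\ell)^{3/2}$.
\end{lemma}

\pf{Proof}
It suffices to prove these bounds, up to a power of $r$, for bounded polynomials of the input over the arcs $I_i=\{|y-x_i|\le r\ell\}$. Let $\rho_{ij}(\tau)$ be the maximal correlation between linear functionals of $\tilde u_s$ on $I_i$ and of $\tilde u_{s+\tau}$ on $I_j$. If $\phi$ is supported in an arc of length at most $1/2$, then $\langle u_s,\phi\rangle$ has variance at least $\frac12\int\phi^2$. Therefore
\[
\rho_{ij}(\tau)\lesssim\min\Big(1,\ r\ell\big(1+\sup_{I_i-I_j}p_\tau\big)\Big),
\]
which is trivial for longer arcs. For $\tau\le1$ this implies $\rho_{ij}\lesssim r\ell\tau^{-1/2}$ and $\sum_j\rho_{ij}\lesssim r$. The latter bound also holds at $\tau=0$ with the noise included, since the noise on disjoint arcs is independent.

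On the $n$-th chaos the maximal correlation is at most $\rho_{ij}^n$ (Gebelein, 1941). This proves the first claim. Since $\mathsf S$ has a spectral gap, $\|G\|_{-1}^2\lesssim\int_0^1E[Ge^{\tau\mathsf S}G]d\tau$, and the second claim follows. Even centred polynomials have no first chaos, so the third follows from
\[
\sum_j\rho_{ij}^2\lesssim r^2\min(\ell\tau^{-1/2},m\ell^2\tau^{-1})\le r^2m^{1/2}\ell^{3/2}\tau^{-3/4}.
\]
\qed

\subsection{Proof of Theorem \ref{thm1}}

We may assume $\bL\ge L_0$. By Lemmas~\ref{lem:gup} and~\ref{lem:glow} in the Appendix, for large $a$ and $L_0$,
\begin{equation}
\sum_{\alpha\in\cA}\ell_\alpha\asymp\bL,\qquad\mbox{and hence}\qquad\sum_{\alpha\in\cA}\ell_\alpha^2\lesssim\bL^{1/2}. \label{size}
\end{equation}

\pf{Step 1: $\kappa_\alpha\asymp\ell_\alpha^2$}
At times before all the points of a contrast we have $\partial_yb_\alpha=-p_\alpha$. Thus $\int p_\alpha b_\alpha^2dy=0$ at such times.

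First consider the plain difference $F(z_2)-F(z_1)$ of a time-like pair at distance $d$, with associated kernels $p_*$ and $b_*$. Only $t_1<t<t_2$ contributes to $\int p_*b_*^2$, and there $p_*=p(z_2-\cdot)>0$. Rescale by $d$. As $d\to0$, the function $b_*$ converges to half the difference of two error functions, which is not almost everywhere zero. The limit of $d^{-2}\int p_*b_*^2$ is therefore positive. The convergence is uniform in $\nu$ and in $(y_2-y_1)/d\in[-1,1]$, and the limit is continuous in them. So $\int p_*b_*^2\ge cd^2$ for small $d$.

For any pair at distance $d$, (\ref{kern}) gives $\|p_*\|_{L^{9/5}}+\|b_*\|_{L^{9/2}}\lesssim d^{2/3}$ on $[0,1]\times\T$. By (\ref{pair}), the part of $\Delta_\alpha$ involving $z_3,z_4$ contributes at most $Ca^{-3}(a^4\ell_\alpha)^{2/3}\le C'a^{-1/3}d^{2/3}$ to these norms, where $d=\|z_2-z_1\|$. By H\"older's inequality it changes $\int p_*b_*^2$ by at most $Ca^{-1/3}d^2$. We fix $a$ large, and then $L_0$ so large that $d$ is small. This proves the claim. From now on constants may depend on $a$.

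By (\ref{size}) the denominator of $\hat\lambda$ is of order $\bL$, and it remains to show
\begin{equation}
\Big\|V_S-\lambda\sum_\alpha\kappa_\alpha/\ell_\alpha\Big\|_2^2\lesssim\bL. \label{goal}
\end{equation}

\pf{Step 2: decomposition}
Let $\alpha=(k,z)$ and $\ell=\ell_\alpha$. Let $t_\alpha$ be the earliest time in $\Delta_\alpha$, and $J_\alpha=[t_\alpha-\ell^2,t_\alpha]$. For every $s\in J_\alpha$, Lemma~\ref{lem:exp} gives
\begin{equation}
\ell^{-1}(\Delta_\alpha X)^3=\ell^{1/2}F^0_{\alpha,s}+\ell F^1_{\alpha,s}+\ell^{3/2}F^2_{\alpha,s}+O(\ell^2), \label{dec}
\end{equation}
with local polynomials $F^i_{\alpha,s}$ at $(s,y_z,\ell)$. Here $F^0=\ell^{-3/2}(\Delta_\alpha H_1)^3$ and $F^2$ are odd, and $F^1=3\lambda\ell^{-2}(\Delta_\alpha H_1)^2\Delta_\alpha H_2$ is even. The covariance of $\tilde u(\zeta)$ and $\Delta_\alpha H_1$ is $b_\alpha(\zeta)$. Wick's formula therefore gives $\ell\,EF^1=\lambda\kappa_\alpha/\ell+O(\ell^2)$.

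Write
\[
F^i-EF^i=M^i+G^i,\qquad M^i=F^i-E[F^i|\cF_s],
\]
so that $G^i$ is a centred local polynomial of $u_s$. Average (\ref{dec}) over $s\in J_\alpha$ and sum over $\alpha$. By (\ref{size}), the terms $O(\ell^2)$ are compatible with (\ref{goal}). It remains to bound the contributions of the $M^i$ and the $G^i$.

Let $n_k$ be the number of $\alpha$ of level $k$, put $\Lambda_k=n_k\ell_k$, and let $m_k(s)$ be the number of them with $s\in J_\alpha$. Since $\cZ_k$ is separated, Lemma~\ref{lem:sum} applies to the latter family. Also $m_k(s)\lesssim1/\ell_k$ and $\int m_k=n_k\ell_k^2$.

\pf{Step 3: the terms $M^0$ and $G^0$}
Put
\[
h_\alpha(t,y)=1_{\{t\ge t_\alpha-\ell^2\}}|p_\alpha(t,y)|+1_{J_\alpha}(t)\,\ell^{-1}e^{-|y-y_z|/\ell}.
\]
By the Clark--Ocone formula, $\ell^{1/2}M^0_{\alpha,s}$ is the stochastic integral after time $s$ of
$3\sigma p_\alpha\,\ell^{-1}E[(\Delta_\alpha H_1)^2|\cF_t]$. By the It\^o isometry, the total contribution of $M^0$ has variance $\lesssim\int(\sum_\alpha h_\alpha)^2$.

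Since $\Delta_\alpha$ annihilates $1$ and $y$, we have $p_\alpha(s,\cdot)=\phi''$ with $|\phi(y)|\lesssim\ell e^{-|y-y_z|/\ell}$. To see this, integrate twice on the real line and periodize. Now $G^0_{\alpha,s}=\Theta_1^3+3v\Theta_1$, where $\Theta_1=-\ell^{-1/2}\langle u_s,\phi'\rangle=O(1)$ and $v=O(1)$ is deterministic. The second inequality in (\ref{kv}) and Parseval's identity give
\[
\Big\|\sum_{\alpha:\,s\in J_\alpha}\ell_\alpha^{-3/2}G^0_{\alpha,s}\Big\|_{-1}^2\lesssim\int_\T\Big(\sum_\alpha h_\alpha(s,y)\Big)^2dy .
\]
By the first inequality in (\ref{kv}), the contribution of $G^0$ also has variance $\lesssim\int(\sum_\alpha h_\alpha)^2$.

Let $h_k$ be the sum of the $h_\alpha$ of level $k$. Each $h_\alpha$ lives on a time interval of length $O(\ell_k^2)$, decays exponentially in space at scale $\ell_k$, and has at most four singularities of the type in (\ref{kern}). As $\cZ_k$ is separated, $\int h_k^r\lesssim\Lambda_k\ell_k^{2-r}$ for $1\le r<3$. For $j\le k$, H\"older's inequality gives
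\[
\int h_jh_k\le\|h_j\|_{L^{5/2}}\|h_k\|_{L^{5/3}}\lesssim2^{-(k-j)/5}\Lambda_j^{2/5}\Lambda_k^{3/5}.
\]
Hence $\int(\sum h_\alpha)^2\lesssim\sum_k\Lambda_k\lesssim\bL$.

\pf{Step 4: the remaining terms}
At level $k$, the variables $M^i_{\alpha,s}$ and $M^i_{\alpha',s'}$ are orthogonal when $|s-s'|>C\ell_k^2$. By Lemma~\ref{lem:sum}, the terms $M^1$ and $M^2$ of level $k$ contribute an $L^2$ norm $\lesssim\ell_kn_k^{1/2}\lesssim(\ell_k\bL)^{1/2}$. This is summable in $k$.

For $G^1$ and $G^2$ put $\omega(s)=\sum_km_k(s)/\ell_k$. By Lemma~\ref{lem:sum}, the sum of $\ell_k^{-1}G^1_{\alpha,s}+\ell_k^{-1/2}G^2_{\alpha,s}$ over the $\alpha$ of level $k$ with $s\in J_\alpha$ has $\|\cdot\|_{-1}$ norm at most a constant times
\[
m_k^{3/4}\ell_k^{-1/4}+m_k\lesssim m_k^{3/4}\ell_k^{-1/4}\lesssim\min\big(\ell_k^{-1},\ \omega(s)^{3/4}\ell_k^{1/2}\big).
\]
The sum of these bounds over $k$ is $\lesssim\omega(s)^{1/2}$. Since $\int\omega=\sum_k\Lambda_k\lesssim\bL$, (\ref{kv}) completes the proof of (\ref{goal}). \qed

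\subsection{Proof of Theorem \ref{thm2}}

Adding the origin to $S$ increases $L(S)$ by at most $1$, and the data are then differences of values of $X$ on $S$. It is enough to compare the laws of these values for the process started at time $-1$.

Let $X^0$ be the solution for $\lambda=0$ on $[-1,2]\times\T$, with the same initial value and noise, and let $u^0=\partial_yX^0$. Its Cameron--Martin space $\cH$ consists of the functions with $\int\phi(-1,y)dy=0$ and
\[
|\phi|^2=\int\big(\partial_y\phi(-1,y)\big)^2dy+\sigma^{-2}\iint(\cL\phi)^2<\infty .
\]
Let $\Pi$ be the orthogonal projection whose kernel consists of the functions vanishing on $S$. Let $\mathsf E_t$ be the projection which keeps the initial value and replaces $\cL\phi$ by $1_{[-1,t]}\cL\phi$. A random element $v$ of $\cH$ is {\it adapted} if it vanishes at time $-1$ and $\mathsf E_tv$ is $\cF_t$-measurable for all $t$.

Fix an orthonormal basis of $\cH$, in which $X^0$ has independent standard normal coordinates, again denoted by $g_j$. For $f\in\cH^{\otimes3}$ define the $\cH$-valued variable $I(f)$ by $I(f)_i=\sum_{j,k}f_{ijk}(g_jg_k-\delta_{jk})$. The tensor $f$ can be regarded as a matrix in three ways, by using one index for the rows and the other two for the columns. Let $\|f\|_*$ be the largest of the three Schatten $4$-norms. This norm does not increase when the indices are permuted or a projection is applied to one index. $\Sym$ denotes the average over permutations of the indices.

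\begin{lemma}\label{lem:second}
Let $f$ be symmetric in its last two indices, and let $U=I(f)$ and $w$ be adapted. Then the laws of $X^0+U+w$ and $X^0$ on $S$ are at total variation distance at most
\[
C\Big(|\Pi^{\otimes3}\Sym f|+\|f\|_*^2+(E|w|^2)^{1/2}\Big),
\]
where $C$ is an absolute constant.
\end{lemma}

The Hilbert--Schmidt norm of $f$, which Girsanov's theorem would require, does not appear in this bound.

\pf{Proof}
We may assume $\|f\|_*\le1/16$ and $E|w|^2\le1$. We use the derivative $D$ and divergence $\delta$ of Malliavin calculus, see Nualart (2006). Let $J=DU$, so $J_{ij}=2\sum_kf_{ijk}g_k$, and write $\|J\|_{(4)}$ for its Schatten $4$-norm. Wick's formula and the Cauchy--Schwarz inequality give
\begin{equation}
E\|J\|_{(4)}^4\lesssim\|f\|_*^4,\qquad\|f(v,\cdot)\|_{\rm HS}\le\|f\|_*|v|\quad(v\in\cH). \label{J}
\end{equation}

{\it Removal of $w$.} Let $\tau$ be the first time at which $\|\mathsf E_tJ\|_{(4)}\ge1/4$ or $|\mathsf E_tw|\ge1$, with $\tau=\infty$ and $\mathsf E_\infty={\rm Id}$ if there is none. Both quantities are continuous and adapted. The map
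\[
v\mapsto\mathsf E_\tau\big(w-Jv-f(v,v)\big)
\]
is a contraction of the ball $|v|\le2|\mathsf E_\tau w|$. It preserves adaptedness, because $\mathsf E_tU$ depends only on the input up to time $t$. Let $v$ be its fixed point. By Girsanov's theorem and Pinsker's inequality, the laws of $X^0+v$ and $X^0$ are at distance at most $(E|w|^2)^{1/2}$. On $\{\tau=\infty\}$,
\[
X^0+v+U(X^0+v)=X^0+v+U+Jv+f(v,v)=X^0+U+w .
\]
Since $P(\tau<\infty)\lesssim\|f\|_*^4+E|w|^2$, it remains to treat $w=0$.

{\it A vector field with small divergence.} With $\Pi^\perp=1-\Pi$, put
\[
h=f-\big(\Pi^\perp\otimes(1\otimes1+\Pi\otimes1+\Pi\otimes\Pi)\big)\Sym f,\qquad B=I(h).
\]
Then $\Pi B=\Pi U$ and $\|h\|_*\le4\|f\|_*$. From
$1-\Pi^{\otimes3}=\Pi^\perp\otimes1\otimes1+\Pi\otimes\Pi^\perp\otimes1+\Pi\otimes\Pi\otimes\Pi^\perp$
we get $\Sym h=\Pi^{\otimes3}\Sym f$. So $\delta(B)$, the third chaos variable with kernel $\Sym h$, has $L^2$ norm $\sqrt6\,|\Pi^{\otimes3}\Sym f|$.

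The chaos kernels of $f(B,\cdot)$ and of the cubic polynomial $JB$ are contractions of $f$ with $h$ over one or two indices. Each is a product of two of the matrices in the definition of $\|\cdot\|_*$. H\"older's inequality for Schatten norms gives
\begin{equation}
E\|f(B,\cdot)\|_{\rm HS}^2+E|JB|^2+E\|D(JB)\|_{\rm HS}^2\lesssim\|f\|_*^4 . \label{JB}
\end{equation}

{\it Integration by parts.} Let $\vartheta\in[0,1]$ be a smooth function of $\|J\|_{(4)}^4$, equal to $1$ near $0$ and to $0$ when $\|J\|_{(4)}\ge1/4$. Then $E[1-\vartheta]\lesssim\|f\|_*^4$ and $|D_v\vartheta|\lesssim\|f(v,\cdot)\|_{\rm HS}$. For $0\le s\le1$ let $Y_s=(X^0+sU)|_S$. On the support of $\vartheta$ define
\[
v_s=(1+sJ)^{-1}B=B-s(1+sJ)^{-1}JB .
\]
Then $D_{v_s}Y_s=B|_S=U|_S$. For smooth $\phi$ with $|\phi|\le1$ and bounded gradient, it follows that
\[
\frac{d}{ds}E[\vartheta\phi(Y_s)]=E[\phi(Y_s)\,\delta(\vartheta v_s)],\qquad
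\delta(\vartheta v_s)=\vartheta\delta(B)-D_B\vartheta-s\,\delta\big(\vartheta(1+sJ)^{-1}JB\big).
\]
The term $D_B\vartheta$ has $L^2$ norm $\lesssim\|f\|_*^2$ by (\ref{JB}). For the last term use $E\delta(v)^2\le E|v|^2+E\|Dv\|_{\rm HS}^2$. By the product rule and (\ref{J}), the vector $v=\vartheta(1+sJ)^{-1}JB$ satisfies $|v|+\|Dv\|_{\rm HS}\lesssim|JB|+\|D(JB)\|_{\rm HS}$. So (\ref{JB}) applies again. Integrating over $s$ proves the lemma. \qed

Let $\rho$ be smooth, even in $t$ and in $y$, equal to $1$ for $\|z\|\le1/8$ and to $0$ for $\|z\|\ge1/4$. Put $\rho_k(t,y)=\rho(4^kt,2^ky)$ for $|y|\le1/2$. Let $\theta_0=1-\rho_0$ and $\theta_k=\rho_{k-1}-\rho_k$ for $k\ge1$. For a function $F$ on $S^3$, let $|F|_S$ be the least norm of an element of $\cH^{\otimes3}$ which agrees with $F$ on $S^3$. Thus $|f|_S=|\Pi^{\otimes3}f|$ for $f\in\cH^{\otimes3}$.

\begin{lemma}\label{lem:trace}
The function
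\[
F(z_1,z_2,z_3)=\int(\rho_0p)(z_1-\zeta)\,b(\zeta-z_2)\,b(\zeta-z_3)\,d\zeta
\]
satisfies $|\Sym F|_S\lesssim\bL^{1/2}$.
\end{lemma}

\pf{Proof}
{\it Step 1: an odd kernel.} Integrate over $\zeta\in[-1/2,3/2]\times\T$. If $\rho_0p$ is replaced by $1-p_{|t|}=\partial_yb$, the symmetrized integrand becomes a total derivative in $y$ and integrates to zero. We may therefore replace $2\rho_0p$ by
\[
2\rho_0p+1-p_{|t|}=\sum_{k\ge0}A^k,\qquad A^0=1-\theta_0p_{|t|},\qquad A^k={\rm sgn}(t)\,\theta_kp_{|t|}\quad(k\ge1).
\]
Write also $b=\sum_{k\ge0}b^k$ with $b^k=\theta_kb$. All these kernels are smooth. The $b^k$ are even in time, and the $A^k$ with $k\ge1$ are odd in time. We have to bound the sum over $k_1,k_2,k_3\ge0$ of
\begin{equation}
\int A^{k_1}(z_1-\zeta)\,b^{k_2}(\zeta-z_2)\,b^{k_3}(\zeta-z_3)\,d\zeta, \label{piece}
\end{equation}
which converges pointwise on $S^3$. Put $n=\max_ik_i$ and $d_i=n-k_i$. The finitely many terms with $n\le3$ have bounded norm, so let $n>3$.

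{\it Step 2: localization.} A {\it bump} of level $k$ at $z$ is a smooth function $\phi$ supported within distance $C\ell_k$ of $z$, with $|\partial_t^i\partial_y^j\phi|\lesssim\ell_k^{1/2-2i-j}$. It has norm $O(1)$ in $\cH$. Functions of coarse level are tacitly multiplied, after the reflections below, by a fixed cutoff in time which equals $1$ on $[0,1]$ and is supported in $(-1,2)$.

Let $\mathcal Y_n$ be a maximal $\ell_n$-separated subset of $S$. Take smooth functions $\psi_z$, $z\in\mathcal Y_n$, supported within distance $2\ell_n$ of $z$ and varying at scale $\ell_n$, whose sum is $1$ on $S$. Insert this sum in (\ref{piece}), in the first variable $z_i$ with $d_i=0$. We call this the {\it finest} variable. In the term indexed by $z$ we may integrate over exactly $\|\zeta-z\|\le3\ell_n$. Substitute $\zeta=z+(\ell_n^2\tau,\ell_nx)$. By (\ref{kern}) this term is
\begin{equation}
\ell_n^{1/2}\,2^{-(3d_1+d_2+d_3)/2}\int\phi_1\otimes\phi_2\otimes\phi_3\ d\tau\,dx, \label{tensor}
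\end{equation}
where $(\tau,x)$ ranges over a fixed rectangle and $\phi_i$ is a bump of level $k_i$ at $z$.

Suppose that for each $n$ and $z\in\mathcal Y_n$ we are given a bump $\phi_{n,z}$ of level $n$ at $z$. Then for any vectors $v_{n,z}$ in a Hilbert space,
\begin{equation}
\Big|\sum_{n,z}\phi_{n,z}\otimes v_{n,z}\Big|^2\lesssim\sum_{n,z}|v_{n,z}|^2 . \label{bessel}
\end{equation}
Indeed, $\cL\phi_{n,z}$ has integral zero, so bumps of levels $n\le n'$ have inner product $O(2^{-5(n'-n)/2})$. A bump of level $n$ meets $O(8^{n'-n})$ bumps of level $n'$, and a bump of level $n'$ meets $O(1)$ bumps of level $n$. Schur's test with weights $\ell_n^{3/2}$ shows that the Gram matrix is bounded.

If $k_1=0$, then $d_1=n$ and $\ell_n\#\mathcal Y_n\lesssim4^{d_1}$. By (\ref{bessel}), applied in the finest variable, the sum of (\ref{tensor}) over $z$ has norm $\lesssim2^{-(d_1+d_2+d_3)/2}$. These terms are summable, so let $k_1\ge1$.

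{\it Step 3: reflection.} Before multiplication by $\psi_z$, the integral over $\|\zeta-z\|\le3\ell_n$ changes sign when $z_1,z_2,z_3$ are all reflected in the line $t=t_z$. Split each of the three factors into its even and odd parts under this reflection. Only the four terms with an odd number of odd factors remain. In each of them {\it mark} one odd factor: the first if it is odd, and otherwise the only odd one. The marked factor is a bump which vanishes on the line $t=t_z$, also after multiplication by $\psi_z$. If its index $i$ is $2$ or $3$, it is even $4^{-d_i}$ times such a bump. The reason is that $b^{k_i}(\zeta-\cdot)$ is even about the time $t_\zeta$, and $|t_\zeta-t_z|\lesssim4^{-d_i}\ell_{k_i}^2$.

Use a smooth partition of unity in time to cut the marked bump into layers $m\ge0$, supported where $|t-t_z|\asymp4^{-m}\ell_{k_i}^2$. Since the bump vanishes on the line, its $m$-th layer has norm $\lesssim2^{-m}$. Moreover, (\ref{bessel}) remains true for $2^m$ times the $m$-th layers, uniformly in $m$. To see this, apply $\cL$ to them and dilate time by $4^m$, preserving $L^2$ norms. The resulting functions satisfy the bounds used above, have integral zero, and are centred at separated points.

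{\it Step 4: counting.} Fix $d_1,d_2,d_3$, $m$, and one of the four terms, with marked index $i$. A layer whose support misses $S$ can be discarded. If $(n,z)$ is not discarded, there is $z'\in S$ with
\[
|y_z-y_{z'}|\lesssim\ell_{k_i},\qquad|t_z-t_{z'}|\asymp4^{-m}\ell_{k_i}^2 .
\]
For each $n$, take a maximal $\ell_{k_i}$-separated subset of the remaining points $z$. It contains at least a fraction $c\,8^{-d_i}$ of them. Apply Lemma~\ref{lem:gup} to these subsets after dilating time by $4^m$. The dilation preserves separation and multiplies $L(S)$ by at most $2^m$. We obtain
\[
\sum_{(n,z)\ {\rm remaining}}\ell_n\lesssim4^{d_i}\,2^m\bL .
\]
Now apply (\ref{bessel}) in the finest variable, for fixed $(\tau,x)$, to the sum of (\ref{tensor}) over the remaining $(n,z)$. Its squared norm is at most a constant times
\[
2^{-(3d_1+d_2+d_3)}\cdot4^{-m}\cdot4^{d_i}2^m\bL\cdot
\left\{\begin{array}{ll}1,&i=1,\\16^{-d_i},&i=2,3,\end{array}\right.
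\]
and this is at most $2^{-(d_1+d_2+d_3+m)}\bL$. The square roots are summable over $d_1,d_2,d_3$ and $m$. \qed

We now write the data in the form required by Lemma~\ref{lem:second}. Let $Q=X-X^0$, extended by zero before time $-1$, and $\cN=\cL Q$. With $K_k=\theta_kp$ we have $Q=\sum_{k\ge0}K_k*\cN$ pointwise. Indeed, the remainder after $n$ terms is $\cL(\rho_np)*Q$, where $\cL(\rho_np)$ is a measure with total mass zero, bounded variation and shrinking support, and $Q$ is continuous.

For $k\ge1$ let $S_k$ be the $\ell_k$-neighbourhood of $S$. By (\ref{pack}), $|S_k|\lesssim\bL\ell_k^2$. Choose a smooth $\eta_k$, varying at scale $\ell_k$, supported in $S_k$ and equal to $1$ on $S$. Then
\[
X=X^0+\Psi\quad\mbox{on }S,\qquad\mbox{where}\quad\Psi=K_0*\cN+\sum_{k\ge1}\eta_k\,(K_k*\cN).
\]
Put
\[
U=\lambda\sum_{k\ge1}\eta_k\,\big(K_k*\wick{(u^0)^2}\big)=I(f),\qquad w=\Psi-U.
\]
For a distribution $\Xi$ we have $\cL(\eta_k(K_k*\Xi))(z)=\Xi(\varphi_{k,z})$, with the test function
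\[
\varphi_{k,z}(\zeta)=\cL_z[\eta_k(z)K_k(z-\zeta)].
\]
It vanishes unless $z\in S_k$, $t_\zeta\le t_z$ and $\|z-\zeta\|\le\ell_k$. It satisfies $|\partial_t^i\partial_y^j\varphi_{k,z}|\lesssim\ell_k^{-3-2i-j}$. In particular $U$ and $w$ are adapted. We estimate the three terms in Lemma~\ref{lem:second}.

\pf{The term $w$}
By Lemma~\ref{lem:exp},
\begin{equation}
Q_t-P_{t-s}Q_s=X_t-\tilde X_t=O(|\lambda|\sqrt{t-s}). \label{duh}
\end{equation}
In particular $Q=O(|\lambda|)$. Since $\cL K_0$ is smooth, $\cL(K_0*\cN)=(\cL^2K_0)*Q=O(|\lambda|)$.

Now let $k\ge1$, $\ell=\ell_k$, $z\in S_k$ and $\varphi=\varphi_{k,z}$. Apply Lemma~\ref{lem:exp} with $s=t_z-2\ell^2$. Since $\cN=\cL(X-\tilde X)$ after time $s$, and $\int|\cL^*\varphi|\lesssim\ell^{-2}$,
\[
\cN(\varphi)=\lambda\,\wick{\tilde u^2}(\varphi)+O(|\lambda|\ell^{-1/2}).
\]
The fields $\tilde u$ and $u^0$ have the same covariance, so $\wick{\tilde u^2}-\wick{(u^0)^2}=(\tilde u+u^0)\,r$, where $r=\tilde u-u^0=\partial_yP_{t-s}Q_s$. On the support of $\varphi$ we have $t-s\ge\ell^2$. Telescope $P_{t-s}Q_s$ along the times $\max(s-(4^j-1)\ell^2,-1)$, $j\ge0$, and use (\ref{duh}). This gives $r=O(k)$ and $\partial_yr=O(1/\ell)$. The spatial increments of $\tilde X+X^0$ over distance $\ell$ are $O(\ell^{1/2})$. An integration by parts in $y$ now yields $\int\varphi\,r\,(\tilde u+u^0)=O(k\ell^{-1/2})$. Altogether,
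\begin{equation}
(E|w|^2)^{1/2}\lesssim|\lambda|\Big(1+\sum_{k\ge1}|S_k|^{1/2}\,k\,\ell_k^{-1/2}\Big)\lesssim|\lambda|\bL^{1/2}. \label{west}
\end{equation}

\pf{The term $\|f\|_*$}
Write $f=\lambda\sum_kf^k$ according to the sum defining $U$, and put
\[
\Phi(z,z')=\iint|\varphi_{k,z}(\zeta)\varphi_{k,z'}(\zeta')|\,c(\zeta-\zeta')^2d\zeta\,d\zeta'\lesssim(\ell_k+\|z-z'\|)^{-2}.
\]
First, $|f^k|^2\lesssim\int_{S_k}\Phi(z,z)dz\lesssim\ell_k\#S$, so $f\in\cH^{\otimes3}$. With the first index as row index, the fourth power of the Schatten norm of $f^k$ is $\lesssim\iint\Phi^2$. With another row index, it is at most a constant times
\[
\iint dz\,dz'\int\big|\varphi_{k,z}(\zeta_1)\varphi_{k,z}(\zeta_2)\varphi_{k,z'}(\zeta_3)\varphi_{k,z'}(\zeta_4)\big|\ |c_{12}c_{34}|\ |c_{13}c_{24}|\ d\zeta_1\cdots d\zeta_4,
\]
where $c_{ij}=c(\zeta_i-\zeta_j)$. By the Cauchy--Schwarz inequality, the inner integral is at most $\Phi(z,z)^{1/2}\Phi(z',z')^{1/2}\Phi(z,z')$. In all cases
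\[
\|f^k\|_*^4\lesssim\ell_k^{-2}\iint_{S_k\times S_k}\|z-z'\|^{-2}dz\,dz'\lesssim\ell_k^{-2}|S_k|^{4/3}\lesssim\bL^{4/3}\ell_k^{2/3}.
\]
Hence $\|f\|_*\lesssim|\lambda|\bL^{1/3}$.

\pf{The symmetric part}
The covariance of $u^0(\zeta)$ and $X^0(z)$ is $b(\zeta-z)$. Also $\eta_k=1$ on $S$ and $\sum_{k\ge1}K_k=\rho_0p$. Thus $f=\lambda F$ on $S^3$, with $F$ as in Lemma~\ref{lem:trace}, and $|\Pi^{\otimes3}\Sym f|\lesssim|\lambda|\bL^{1/2}$.

\medskip
Lemma~\ref{lem:second} and (\ref{west}) now give $\TV(\PP^S_\lambda,\PP^S_0)\lesssim|\lambda|\bL^{1/2}+\lambda^2\bL^{2/3}$. Since $\TV\le1$, Theorem~\ref{thm2} follows. \qed

\subsection{Proofs of the corollaries and of Theorem \ref{thm3}}

The upper bound in (\ref{main}) is Theorem~\ref{thm1}. For the lower bound take $\lambda_1=c\bL^{-1/2}$, with $c$ so small that $\TV(\PP^S_{\lambda_1},\PP^S_0)\le1/2$. Any estimator then errs by at least $\lambda_1/2$ with probability at least $1/4$ under one of the two laws. This proves Corollary~\ref{cor1}. Corollary~\ref{cor2} follows from (\ref{goal}), Step 1 of the proof of Theorem~\ref{thm1}, Chebyshev's inequality and Theorem~\ref{thm2}. If $\bL<L_0$, the alternative $|\lambda|\ge C\bL^{-1/2}$ is empty for large $C$.

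Suppose $L^*(S)=\infty$, and choose finite $F_n\subset S$ with $L(F_n)\ge2^n$. By Theorem~\ref{thm1} and the Borel--Cantelli lemma, the estimators based on $F_n$ converge almost surely to $\lambda$. So (i) implies (ii), and clearly (ii) implies (iii). Total variation distance on the product $\sigma$-field is the supremum of the distances of the finite-dimensional marginals. If $L^*(S)<\infty$, Theorem~\ref{thm2} therefore gives $\TV(\PP^S_\lambda,\PP^S_0)<1$ for small $\lambda$, and (iii) fails. \qed

\section{Appendix}

We prove the two geometric lemmas. An edge $e$ of a tree has length $|e|$.

\begin{lemma}\label{lem:gup}
Let $\Gamma\ge1$ and let $S\subset\R\times\T$ be finite. For $k\ge0$ let $\cZ_k$ be any $\ell_k$-separated set of points $z\in S$, each of which has a partner $z'\in S$ with $\|z-z'\|\le\Gamma\ell_k$ and $|t_z-t_{z'}|^{1/2}\ge\ell_k/\Gamma$. Then
\[
\sum_k\ell_k\#\cZ_k\le C(1+L(S)),
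\]
where $C$ depends only on $\Gamma$.
\end{lemma}

\pf{Proof}
By (\ref{pack}) we may omit the finitely many levels with $\ell_k\ge1/(20\Gamma)$. Fix a minimal spanning tree. Let $z\in\cZ_k$, $\ell=\ell_k$ and $\epsilon=\ell/(2\Gamma)$. Let $\mathcal E$ be the set of edges with an endpoint within distance $5\Gamma\ell$ of $z$. At each level, a given edge belongs to $O(1)$ such sets.

{\it Case 1: $\sum_{e\in\mathcal E}\min(|e|,\epsilon)^2\ge\epsilon^2$.} Then $\ell\lesssim\sum_{e\in\mathcal E}\min(|e|,\ell)^2/\ell$. Since $\sum_k\min(|e|,\ell_k)^2/\ell_k\lesssim|e|$, all these pairs $(k,z)$ together contribute $O(L(S))$.

{\it Case 2: $\sum_{e\in\mathcal E}|e|^2<\epsilon^2$.} Draw the edges as straight segments, going the short way around $\T$. Let $n(x)$ be the number of edges which cross the line $y=x$, so that $\int_\T n(x)dx\le L(S)$. Use a local coordinate with $y_z=0$. Let $\mathcal C$ and $\mathcal C'$ be the parts of the tree which can be reached from $z$ and from $z'$ without leaving the strip $|y|\le3\Gamma\ell$. Along such paths time changes by less than $\epsilon^2$, whereas $|t_z-t_{z'}|\ge4\epsilon^2$. Thus $\mathcal C$ and $\mathcal C'$ are disjoint. We assign to $(k,z)$ an interval of values of $x$, of length $\Gamma\ell$, as follows.

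Suppose first that both $\mathcal C$ and $\mathcal C'$ reach $y=3\Gamma\ell$. Assign $(2\Gamma\ell,3\Gamma\ell)$. For each $x$ in this interval, the line $y=x$ is crossed at two times which are within $O(\ell^2)$ of $t_z$ and at mutual distance $\asymp\ell^2$. Take a randomly shifted system of dyadic time intervals. With probability at least $1/2$, the smallest interval containing both times has length $\asymp\ell^2$. Both halves of this interval contain crossing times, and at most $n(x)$ dyadic intervals have this property. For fixed $x$, each such interval arises from $O(1)$ pairs $(k,z)$. So $x$ is assigned in this way to $O(n(x))$ pairs.

Suppose next that one of them, say $\mathcal C''$, does not reach $y=3\Gamma\ell$. Assign $(-3\Gamma\ell,-2\Gamma\ell)$. For $x$ in this interval, cutting the tree at the line $y=x$ leaves $n(x)+1$ pieces. The piece containing the starting point of $\mathcal C''$ lies in $\mathcal C''$. It is not the whole tree, so it reaches the line. Its spatial width is therefore $\asymp\ell$, and it lies within distance $O(\ell)$ of $z$. Each piece arises from $O(1)$ pairs $(k,z)$. So $x$ is assigned in this way to $O(n(x)+1)$ pairs.

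Integration over $x$ bounds the contribution of Case 2 by $O(1+L(S))$. \qed

\begin{lemma}\label{lem:glow}
In the notation of Section 2.1, there is an absolute constant $c>0$ such that $\sum_{\alpha\in\cA}\ell_\alpha\ge c\bL$, provided that $a$ is large and $L_0$ is large depending on $a$.
\end{lemma}

\pf{Proof}
{\it Step 1: $L(S)\le1+C\sum_k\ell_k\#\cZ_k$.} In this step identify $\T$ with $[0,1)$ and measure distances without periodicity, which can only increase them. Order $S$ lexicographically by $(y,t)$. Join each point $z$, except the last, to a nearest later point $z^+$, and let $r(z)=\|z-z^+\|$. This is a spanning tree, so $L(S)\le\sum r(z)$. If $z'$ is later than $z$, then $\|z-z'\|\ge r(z)$.

Consider the points $z$ for which $r(z)=|t_z-t_{z^+}|^{1/2}\in(\ell_{k+1},\ell_k]$. They are $\ell_{k+1}$-separated, and each lies within distance $\ell_k$ of $\cZ_k$ on the circle. There are $O(\#\cZ_k)$ of them, as required.

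For the other points, $r(z)=y_{z^+}-y_z$. The sum of these lengths is $\int m(x)dx$, where $m(x)$ counts those with $y_z<x<y_{z^+}$. If $z,z'$ are two of the points counted by $m(x)$, with $z'$ later, then
\[
\|z-z'\|\ge r(z)>x-y_z>y_{z'}-y_z\ge0 .
\]
So they form a time-like pair, and both are within $\|z-z'\|$ of the line $y=x$. List these $m(x)$ points by increasing time. Each consecutive pair has some level $k$, and lies within distance $2\ell_k$ of a point of $\cZ_k$ whose spatial coordinate is within $2\ell_k$ of $x$. The time intervals of consecutive pairs do not overlap, so each point of $\cZ_k$ is used $O(1)$ times. Thus
\[
m(x)\le1+C\sum_k\#\{z\in\cZ_k:|y_z-x|\le2\ell_k\},
\]
and integration over $x$ completes Step 1.

{\it Step 2: the discarded points.} Since $\#\cZ_k\lesssim\ell_k^{-3}$, the levels with $\ell_k>a\bL^{-1/2}$ contribute $O(\bL/a^2)$ to $\sum_k\ell_k\#\cZ_k$.

At another level, put $\ell=\ell_k$ and call $z\in\cZ_k$ {\it poor} if $(k,z)\notin\cA$. The ball of radius $a^4\ell$ around a poor point contains at most $a^3$ points of $\cZ_k$. Its intersection with $S$ is covered by $a^3$ balls of radius $\ell$. Let $\cZ_k'$ be a maximal $a^4\ell$-separated set of poor points. There are at most $a^3\#\cZ_k'$ poor points.

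Suppose $\#\cZ'_k\ge2$ and $z\in\cZ'_k$. Follow a path in a minimal spanning tree from $z$ until it leaves the ball. Each edge spans an interval of distances from $z$, and these intervals cover $[0,a^4\ell]$. The edges of length at most $\ell$ cover a set of measure at most $4a^3\ell$. For $a\ge8$, the longer edges on the path therefore satisfy $\sum\min(|e|,a^4\ell)\ge a^4\ell/2$. Each edge is used for $O(1)$ points of $\cZ_k'$. Hence, in all cases,
\[
\ell_k\#\{\mbox{poor points of level }k\}\le a^3\ell_k+\frac Ca\sum_{e:\,|e|>\ell_k}\min(|e|,a^4\ell_k).
\]
The sum over the levels considered is at most $2a^4\bL^{-1/2}+C(a^{-1}\log a)L(S)$. Together with Step 1, this proves the lemma. \qed

\section*{References}
\begin{description}
\item Bertini, L.\ and Giacomin, G.\ (1997). Stochastic Burgers and KPZ equations from particle systems. {\it Communications in Mathematical Physics}, {\bf 183}, 571--607.
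\item Bibinger, M.\ and Trabs, M.\ (2020). Volatility estimation for stochastic PDEs using high-frequency observations. {\it Stochastic Processes and their Applications}, {\bf 130}, 3005--3052.
\item Chong, C.\ (2020). High-frequency analysis of parabolic stochastic PDEs. {\it The Annals of Statistics}, {\bf 48}, 1143--1167.
\item Chony Acosta, S., Olivera, C.\ and Tudor, C.\ (2026). Statistical inference for rough Burgers-type stochastic partial differential equations. arXiv:2610.13673.
\item Cialenco, I., Kim, H.-J.\ and Pasemann, G.\ (2024). Statistical analysis of discretely sampled semilinear SPDEs: a power variation approach. {\it Stochastics and Partial Differential Equations: Analysis and Computations}, {\bf 12}, 326--351.
\item Das, S.\ (2024). Temporal increments of the KPZ equation with general initial data. {\it Electronic Journal of Probability}, {\bf 29}.
\item Funaki, T.\ and Quastel, J.\ (2015). KPZ equation, its renormalization and invariant measures. {\it Stochastics and Partial Differential Equations: Analysis and Computations}, {\bf 3}, 159--220.
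\item Gebelein, H.\ (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. {\it Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, {\bf 21}, 364--379.
\item Genon-Catalot, V.\ and Jacod, J.\ (1993). On the estimation of the diffusion coefficient for multi-dimensional diffusion processes. {\it Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, {\bf 29}, 119--151.
\item Giacometti, A.\ and Rossi, M.\ (2000). Interface dynamics from experimental data. {\it Physical Review E}, {\bf 62}, 1716.
\item Gobet, E.\ (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. {\it Bernoulli}, {\bf 7}, 899--912.
\item Gu, Y.\ and Komorowski, T.\ (2021). KPZ on torus: Gaussian fluctuations. arXiv:2104.13540.
\item Gubinelli, M.\ and Jara, M.\ (2013). Regularization by noise and stochastic Burgers equations. {\it Stochastics and Partial Differential Equations: Analysis and Computations}, {\bf 1}, 325--350.
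\item Gubinelli, M.\ and Perkowski, N.\ (2018). Energy solutions of KPZ are unique. {\it Journal of the American Mathematical Society}, {\bf 31}, 427--471.
\item Hairer, M., Kusuoka, S.\ and Nagoji, H.\ (2024). Singularity of solutions to singular SPDEs. arXiv:2409.10037.
\item Hildebrandt, F.\ and Trabs, M.\ (2021). Parameter estimation for SPDEs based on discrete observations in time and space. {\it Electronic Journal of Statistics}, {\bf 15}, 2716--2776.
\item Hildebrandt, F.\ and Trabs, M.\ (2023). Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations. {\it Stochastic Processes and their Applications}, {\bf 162}, 171--217.
\item Hu, Y.\ and L\^e, K.\ (2022). Asymptotics of the density of parabolic Anderson random fields. {\it Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, {\bf 58}, 105--133.
\item Jones, P.\ W.\ (1990). Rectifiable sets and the traveling salesman problem. {\it Inventiones Mathematicae}, {\bf 102}, 1--15.
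\item Kaino, Y.\ and Uchida, M.\ (2019). Parametric estimation for a parabolic linear SPDE model based on sampled data. arXiv:1909.13557.
\item Kardar, M., Parisi, G.\ and Zhang, Y.-C.\ (1986). Dynamic scaling of growing interfaces. {\it Physical Review Letters}, {\bf 56}, 889--892.
\item Kipnis, C.\ and Varadhan, S.\ R.\ S.\ (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\it Communications in Mathematical Physics}, {\bf 104}, 1--19.
\item Krajenbrink, A.\ and Le Doussal, P.\ (2017). Exact short-time height distribution in 1D KPZ equation with Brownian initial condition. arXiv:1705.04654.
\item Lam, C.-H.\ and Sander, L.\ M.\ (1993). Inverse method for interface problems. {\it Physical Review Letters}, {\bf 71}, 561--564.
\item Mattingly, J.\ C., Romito, M.\ and Su, L.\ (2022). The Gaussian structure of the singular stochastic Burgers equation. {\it Forum of Mathematics, Sigma}, {\bf 10}, e75.
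\item Mueller, C.\ (1991). On the support of solutions to the heat equation with noise. {\it Stochastics and Stochastics Reports}, {\bf 37}, 225--245.
\item Nualart, D.\ (2006). {\it The Malliavin Calculus and Related Topics}, 2nd ed. Springer, Berlin.
\item Nualart, D.\ and Peccati, G.\ (2005). Central limit theorems for sequences of multiple stochastic integrals. {\it The Annals of Probability}, {\bf 33}, 177--193.
\end{description}

\end{document}
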